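\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\Zt}{{\mathbb Z}_{(2)}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Global BRST gauge fixing of superstrings\\[2mm] with pointlike gravitini}
\vskip 10mm
{\bf ABSTRACT}
\end{center}
The BRST derivation of the string measure in which moduli are constant fields
is extended to the RNS superstring and made global. At genus $g\geq2$, the
gravitino is supported at $g$ more points than there are odd moduli, and the
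points are integration variables with a BRST exact action. The measure is then
smooth on the whole moduli space of spin curves. It has no spurious poles,
needs no vertical integration, and obeys Ward identities with contributions
only from the boundary of moduli space. The number of points is shown to be
optimal up to two: with $n\geq1$ Neveu-Schwarz punctures, $3g-2+n$ points
suffice, while $3g-5+n$ do not, even if their positions are multivalued or
averaged over. The obstruction is a top degree tautological class on the
moduli space of curves.

\section{Introduction}

The ghost insertions in a string amplitude can be made part of a BRST invariant
action. Craps and Skenderis \cite{CS} derived this from the Batalin-Vilkovisky
formalism for bosonic and topological strings. The moduli appear as
extraghosts and are shifted by BRST transformations, and the anomalies in Ward
identities come from the boundary of moduli space (see also
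\cite{BB,Mansfield,BI}). Their paper ends with two problems that will concern
us: the passage from local patches to all of moduli space, and the
Ramond-Neveu-Schwarz (RNS) superstring.

For the superstring these problems are linked. The path integral gives a
well-defined integral form on supermoduli space \cite{Belopolsky,Witten}, but
this space has no holomorphic projection to ordinary moduli space in general
\cite{DW,CDN}. Smooth projections exist \cite{WittenNotes}, as do gauges in
which the gravitino is spread over the worldsheet \cite{DP,Skliros}. In
practice one prefers local operators, and supports the gravitino at $N$ points,
where $N$ is the number of odd moduli. This gives the picture changing
operators (PCOs) of \cite{FMS}, and with them spurious poles \cite{VV}. Global
difficulties with such slices have long been recognized \cite{AMS}. The
established remedy is the vertical integration of Sen and Witten
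\cite{Sen,SW}, which Wang and Yin derived from supermoduli space \cite{WY}. One
chooses PCO positions on each cell of a fine decomposition of moduli space and
adds corrections on faces of codimension up to $N$.

We will show that the cells and the corrections can be dispensed with if more
points are used, and we will determine the number of points required up to an
error of two. Let $M_{\min}$ be the least number of support points for which a
global gauge exists, in the sense defined in section~\ref{sub:global}. Our
results are the following.
\begin{itemize}
\item[(A)] For $g\geq2$ and any numbers of Neveu-Schwarz (NS) and Ramond (R)
punctures, there is an explicit BRST invariant action with the gravitino
supported at $N+g$ points. It gives a smooth measure on all of moduli space,
equal to the integral over the odd moduli up to a globally defined total
derivative.
\item[(B)] For $g\geq3$, $n\geq1$ NS punctures and no R punctures, there is no
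global gauge with $N+g-3$ or fewer points. This holds on every component of
the spin moduli space and on every finite cover.
\end{itemize}
In the NS case $N=2g-2+n$, so that for all $g\geq2$ and $n\geq1$
\be\label{main}
3g-4+n\;\leq\;M_{\min}\;\leq\;3g-2+n .
\ee
Thus it is not only the PCO gauge $M=N$ that fails globally. The number of
extra points needed grows with the genus, with coefficient one.

Two ideas go into (A). The redundant gravitini are weighted with the complex
conjugates of the $\beta$ zero modes, which turns the determinant responsible
for spurious poles into a positive Gram determinant. The positions are then
treated as \cite{CS} treats the moduli: they become constant fields. Some such
step is unavoidable, since on unpunctured surfaces of genus at least four one
cannot even choose a finite set of points continuously \cite{ChenSalter}. We
fix the positions with the Thom form of Mathai and Quillen \cite{MQ}. For (B)
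we use the description of the top tautological group of $\cM_{g,n}$ by Buryak,
Shadrin and Zvonkine \cite{BSZ}.

Section~2 collects what we need about supermoduli space and defines global
gauges. Section~3 derives (A) and section~4 derives (B). We conclude in
section~5.

\section{Pointlike gravitini}

\subsection{The path integral on supermoduli space}\label{sub:input}

We write formulas for the heterotic string and return to type II in
section~\ref{sub:sumA}. Let $\Sigma$ have genus $g\geq2$ and canonical bundle
$K$. The $n=n_{NS}+n_R$ punctures form a divisor $D=D_{NS}+D_R$, and a spin
structure is a line bundle $\Theta$ with $\Theta^2\cong K(D_R)$. Let $\cB$ be a
component of the moduli space of these data. Moduli spaces are regarded as
orbifolds throughout. The zero modes of $\beta$ are the holomorphic sections of
\be
\cL=K\otimes\Theta(D_{NS}),\qquad \deg\cL=N+g-1,\qquad
N=2g-2+n_{NS}+\tfrac12n_R .
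\ee
Since $H^1(\cL)=0$, they form a bundle $\cF\to\cB$ of rank $N$. Its dual is the
odd tangent bundle of supermoduli space. Amplitudes are integrals over a smooth
supermanifold $\fX$ with reduced space $\cB$, whose local coordinates are the
holomorphic supermoduli and the antiholomorphic moduli
\cite{WittenNotes,Witten}.

We take from \cite{Belopolsky,Witten} two standard properties of the critical
worldsheet theory. They concern superconformal primary vertex operators $V$ in
pictures $-1$ and $-\frac12$.
\begin{itemize}
\item[(i)] The path integral defines a smooth integral form $\omega[V]$ of top
degree on $\fX$. Consider any family of super Riemann surfaces whose map to
$\fX$ has invertible odd Jacobian. If the parameters of the family are made
constant fields, on which the BRST operator $s$ acts as the exterior
derivative, the gauge-fixed path integral gives the pullback of $\omega[V]$. It
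does not depend on the metrics and gravitini chosen to represent the family.
\item[(ii)] If one operator is $Q_BW$, with $W$ a gauge parameter obeying the
same primary conditions, then $\omega[Q_BW]=d\omega[W]$. Here $\omega[W]$ has
degree one less, and a sign has been absorbed in its definition.
\end{itemize}

\subsection{Gravitini supported at points}

Take distinct points $z_1,\ldots,z_M\in\Sigma\setminus D$. Starting from the
split super Riemann surface, cut out a disc around each $z_j$ and glue it back
by
\be\label{glue}
z'=z+\frac{\theta\,\eta^j}{z-z_j},\qquad
\theta'=\theta+\frac{\eta^j}{z-z_j},
\ee
with $\eta^j$ odd; compare section~2.2 of \cite{WY}. As $(\eta^j)^2=0$, this map
is exactly superconformal. For the same reason a change of local coordinate
only rescales $\eta^j$, up to a transformation that extends over the disc. The
resulting surface is therefore canonically defined by
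$\eta^j\in\cL^*_{z_j}$. This is the meaning we give to the gravitino
$\sum_j\eta^j\delta^2(z-z_j)$. It can equally be represented by a smooth
gravitino supported in small annuli, so by (i) there is no regularization
ambiguity.

To first order the deformation (\ref{glue}) is the odd tangent vector
\be\label{KS}
\phi\;\longmapsto\;\sum_j\eta^j\phi(z_j),\qquad \phi\in H^0(\cL).
\ee
These vectors span the odd tangent space precisely when
\be\label{regular}
H^0\big(\cL(-z_1-\cdots-z_M)\big)=0 .
\ee
Let $\pi:\cY_M\to\cB$ be the bundle of ordered configurations of $M$ distinct
points of $\Sigma\setminus D$. Let $\cU_M\subset\cY_M$ be the open set on which
(\ref{regular}) holds. It is empty for $M<N$. For $M=N$ it is the space of PCO
configurations free of collisions and of spurious poles \cite{SW}.

\subsection{Global gauges}\label{sub:global}

When the $z_j$ are constant fields, a gauge fixing of their positions inserts
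a closed differential form in the path integral. We define a {\it global gauge
with $M$ points} to be a closed $2M$-form $\rho$ on $\cY_M$ such that
\be\label{gaugedef}
{\rm supp}\,\rho\subset\cU_M,\qquad
{\rm supp}\,\rho\to\cB\ \hbox{is proper},\qquad \pi_*\rho=1 ,
\ee
where $\pi_*$ is integration over the fibre. Properness means that the points
stay away from collisions and from the singular locus as long as the surface
does not degenerate.

If a global gauge exists, then
\be\label{inj}
\pi^*:H^*(\cB;{\mathbb C})\to H^*(\cU_M;{\mathbb C})\quad\hbox{is injective}.
\ee
Indeed, $\pi^*\alpha=d\gamma$ implies
$\alpha=\pi_*(\rho\wedge\pi^*\alpha)=d\,\pi_*(\rho\wedge\gamma)$. The same
conclusion holds if there is a cycle $\Gamma\subset\cU_M$, proper over $\cB$
and of degree $m\neq0$, because
$\pi_*(\Gamma\cap\pi^*\alpha)=m\,[\cB]\cap\alpha$. Such cycles include
continuous sections, multivalued sections, weighted averages of sections, and
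contours with folds or vertical pieces. We will prove (B) by showing that
(\ref{inj}) fails, so all of these are excluded together.

\section{A global BRST invariant action}

In this section $M=N+g$. The line bundle in (\ref{regular}) then has degree
$-1$, and so
\be\label{UisY}
\cU_M=\cY_M .
\ee

\subsection{The gravitino slice}

There are $M$ parameters $\eta^j$ but only $N$ odd moduli. We select an
$N$-dimensional subspace as follows. The hyperbolic metric on the compact
surface $\Sigma$ gives a norm on $K$. It also gives one on $\cL$ away from $D$,
since $\cL^2\cong K^3$ there. In a local frame write
$\|\phi(z_j)\|^2=h_j|\phi(z_j)|^2$. For a basis $\phi_a$ of $H^0(\cL)$, set
\be\label{slice}
\eta^j=h_j\sum_{a=1}^N\nu^a\,\overline{\phi_a(z_j)} .
\ee
The $\nu^a$ are odd coordinates on the fibres of $\pi^*\overline{\cF}$, so no
choice of basis is involved. We call the total space of this odd bundle
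$\widehat\cY$. Equations (\ref{glue}) and (\ref{slice}) define a family of
super Riemann surfaces over $\widehat\cY$. Taking the antiholomorphic moduli
to be those of $\Sigma$, we obtain a smooth map $\Phi:\widehat\cY\to\fX$.

By (\ref{KS}), the odd Jacobian of $\Phi$ at $\nu=0$ is
\be\label{gram}
G_{ab}=\sum_{j=1}^Mh_j\,\overline{\phi_a(z_j)}\,\phi_b(z_j).
\ee
This matrix is positive definite by (\ref{UisY}). The Cauchy-Binet formula
gives
\be\label{CB}
\det G=\sum_{|I|=N}\Big(\prod_{j\in I}h_j\Big)\,
\big|\det\big(\phi_a(z_j)\big)_{j\in I}\big|^2\;>\;0 ,
\ee
where $I$ runs over subsets of $\{1,\ldots,M\}$. Each term vanishes on the
spurious locus of one PCO gauge, but the terms never vanish together.

\subsection{Gauge fixed action}

We next need a gauge condition for the positions. Let ${\cal G}(z,q)$ be the
Arakelov Green function of $\Sigma$. It depends smoothly on the moduli, and
${\cal G}-\log|z-q|^2$ is smooth near the diagonal. Put
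$D_j=D+z_1+\cdots+z_{j-1}$ and
\be\label{uj}
u_j=\sum_{q\in D_j}\partial_{z_j}{\cal G}(z_j,q)\,dz_j\in K_{z_j},\qquad
w_j=\frac{u_j}{\sqrt{1-\|u_j\|^2}} .
\ee
The gauge condition is a smoothed version of $u_j=0$. We restrict to the region
where all $\|u_j\|<1$. The action below tends to $+\infty$ at its boundary, and
the integrand is extended by zero.

In a unitary frame of $K_{z_j}$ we regard $w_j$ as a real two-vector. The Chern
connection is $\nabla=d+A_j\epsilon$, where $\epsilon(w^1,w^2)=(-w^2,w^1)$. For
each $j$ introduce a constant anticommuting two-vector $\bar c_j$ and a
commuting auxiliary two-vector $\varpi_j$. With $S_0$ the gauge invariant
action, including sources for the vertex operators, we take
\begin{align}
S_{gf}&=S_0+s\Big(\Psi_0+\sum_{j=1}^M\Psi_j\Big),\label{action}\\
\Psi_0&=\int d^2\sigma\,\Big[b^{ab}\big(g_{ab}-\hat g_{ab}(\tau)\big)
+\beta\big(\chi-\hat\chi(\tau,z,\nu)\big)\Big],\nonumber\\
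\Psi_j&=\bar c_j\cdot\big(\tfrac12\varpi_j-iw_j\big).\nonumber
\end{align}
Here $\tau$ are local coordinates on $\cB$, including the positions of the
punctures, and $(\hat g,\hat\chi)$ represents the family (\ref{slice}). As in
\cite{CS}, $\tau$ and $\nu$ are the extraghosts associated with the zero modes
of $b$ and $\beta$. The representatives are chosen locally, but by (i) the
result does not depend on them. The $\Psi_j$ are independent of the frame and
are globally defined.

\subsection{BRST transformations}

On the worldsheet fields $s$ acts in the usual way. It maps $b$ and $\beta$ to
Lagrange multipliers. On the constant fields,
\begin{gather}
s\tau=d\tau,\qquad sz_j=dz_j,\qquad s\bar z_j=d\bar z_j,\qquad s\nu=d\nu,
\nonumber\\
s\bar c_j=\varpi_j-A_j\epsilon\bar c_j,\qquad
s\varpi_j=-A_j\epsilon\varpi_j+(dA_j)\epsilon\bar c_j ,\label{brst}
\end{gather}
where the differentials are regarded as further constant fields, annihilated by
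$s$. Since $A_j\wedge A_j=0$, the second line is also nilpotent. Hence
$sS_{gf}=0$, with all zero mode insertions included in the action.

\subsection{The measure}

From (\ref{brst}),
\be
s\Psi_j=\tfrac12\varpi_j^2-i\varpi_j\cdot w_j+i\bar c_j\cdot\nabla w_j
+dA_j\,\bar c_j^1\bar c_j^2 .
\ee
Integrating $e^{-s\Psi_j}$ over $\varpi_j$ and $\bar c_j$ gives, up to
normalization, the Thom form of \cite{MQ},
\be\label{rhoj}
\rho_j=\frac1{2\pi}e^{-|w_j|^2/2}\big(\nabla w_j^1\wedge\nabla w_j^2-dA_j\big)
=-\frac1{2\pi}\,d\Big[e^{-|w_j|^2/2}(d\vartheta_j+A_j)\Big].
\ee
The last expression holds for $w_j\neq0$, with $\vartheta_j$ the polar angle of
$w_j$. The form $\rho_j$ is closed. It is smooth on $\cY_j$ because it vanishes
to all orders at $\|u_j\|=1$.

As a function of $z_j$, $u_j$ has a pole of residue one at each point of $D_j$.
This has two consequences. First, the set $\|u_j\|\leq1$ is closed in the
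family of compact surfaces over $\cY_{j-1}$ and does not meet $D_j$. The support
of $\rho_j$ is thus proper over $\cY_{j-1}$. Second, $u_j$ is a section of
$K(D_j)$ that does not vanish on $D_j$. By Stokes' theorem the integral of
(\ref{rhoj}) over $z_j$ counts the zeros of $u_j$ with their indices, so
\be\label{degree}
\int_{z_j}\rho_j=\deg K(D_j)=2g-3+n+j>0 .
\ee
Integrating over $z_M,\ldots,z_1$ in turn, we see that
\be\label{rho}
\rho=\prod_{j=1}^M\frac{\rho_j}{2g-3+n+j}
\ee
has proper support and $\pi_*\rho=1$. By (\ref{UisY}) it is a global gauge. This
proves the upper bound in (\ref{main}).

Now integrate over the worldsheet fields. The multipliers set
$(g_{ab},\chi)=(\hat g_{ab},\hat\chi)$. Since $G$ is invertible, (i) applies
and the result is $\Phi^*\omega[V]$. The integral over $\nu$ and $d\nu$ turns
this into an ordinary smooth form on $\cY_M$,
\be
\Omega[V]=\int_{\nu,\,d\nu}\Phi^*\omega[V].
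\ee
In operator language, the $\nu$ integral brings down supercurrents at the
$z_j$. The $d\nu$ integral inserts
$\prod_a\delta\big(\sum_jh_j\overline{\phi_a(z_j)}\beta(z_j)\big)$. The integral
over the $\beta$ zero modes then yields $1/\det G$, in place of the factor
$1/\det\phi_a(z_j)$ that causes spurious poles. Finally, integrating over the
positions, we obtain the measure
\be\label{measure}
\mu[V]=\pi_*\big(\rho\wedge\Omega[V]\big).
\ee
The integrand is smooth and has proper support, so $\mu[V]$ is a smooth top
form on all of $\cB$. Apart from the fixed formulas (\ref{slice}) and
(\ref{uj}), no choices have entered it.

\subsection{Comparison with the supermoduli integral}

Choose any smooth splitting of $\fX$, that is, an identification with the odd
bundle $\cF^*\to\cB$ \cite{WittenNotes}. Let $\omega_0[V]$ be the form on $\cB$
obtained by integrating $\omega[V]$ over the odd fibres. Both $\widehat\cY$ and
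$\fX$ now carry a rescaling $R_\lambda$ of the odd coordinates, and we set
\be
\Phi_\lambda=R_\lambda^{-1}\circ\Phi\circ R_\lambda,\qquad 0<\lambda\leq1 .
\ee
In local coordinates, a term of order $\nu^{2m}$ in an even component of $\Phi$
is multiplied by $\lambda^{2m}$, as is a term of order $\nu^{2m+1}$ in an odd
component. The family therefore extends smoothly to $\lambda=0$, where it is
the linear bundle map $G$ covering $\pi$.

For every $\lambda$ the odd Jacobian is $G$ plus nilpotent terms, so integral
forms can be pulled back to $[0,1]\times\widehat\cY$. Let $J\omega$ be the
integral of this pullback over $\lambda$, $\nu$ and $d\nu$. Berezin integration
commutes with $d$ and with linear changes of the odd variables. As $\omega[V]$
is closed, Stokes' theorem in $\lambda$ gives
$\Omega[V]-\pi^*\omega_0[V]=d(J\omega[V])$, with a suitable sign in the
definition of $J$. Using (\ref{gaugedef}),
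\be\label{compare}
\mu[V]=\omega_0[V]+d\,\pi_*\big(\rho\wedge J\omega[V]\big).
\ee
The form under $d$ is globally defined, and depends locally on $\omega[V]$. In
particular, if $\omega[V]$ is multiplied by any compactly supported cutoff
function on $\fX$, the two prescriptions give exactly the same integral.

\subsection{Ward identities}

Each of the operations leading from $\omega$ to $\mu$ commutes with $d$. These
are pullback by $\Phi$, Berezin integration, multiplication by $\rho$, and
integration over the fibre. For the last one it is essential that $\rho$ has
proper support, so that collisions of the $z_j$ produce no boundary terms.
Property (ii) then gives
\be\label{ward}
\mu[Q_BW]=d\mu[W],\qquad
\int_{\cB_0}\mu[Q_BW]=\int_{\partial\cB_0}\mu[W],
\ee
for any compact region $\cB_0\subset\cB$ with smooth boundary. This extends the
Ward identity of \cite{CS} to the superstring. There are no contributions from
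the interior of moduli space.

\subsection{Summary}\label{sub:sumA}

The action (\ref{action}) is BRST invariant and leads to the smooth measure
(\ref{measure}), which satisfies (\ref{compare}) and (\ref{ward}). This
establishes (A). For type II strings one uses $N+g$ points for the holomorphic
gravitino and $\tilde N+g$ further points for the antiholomorphic one, and lets
$j$ in (\ref{uj}) run over all of them. The odd Jacobian is block diagonal with
two Gram matrices, and the derivation is otherwise unchanged.

\section{How many points are needed?}

Let $g\geq3$, and let there be $n\geq1$ punctures, all of NS type. We will find
a class
\be\label{claim}
0\neq\alpha\in H^{2g-2}(\cM_{g,n};{\mathbb Q})\quad\hbox{whose pullback to
$\cU_M$ vanishes for all $M\leq3g-5+n$}.
\ee
Pullback to a finite cover is injective in rational cohomology. So
(\ref{claim}) contradicts (\ref{inj}) for $\cB$ and for all its finite covers.

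It suffices to treat $M=3g-5+n$. For if $M'<M$, the preimage of $\cU_{M'}$ in
$\cY_M$ lies in $\cU_M$, since adding points preserves (\ref{regular}). Pullback
from $\cU_{M'}$ to this preimage is injective, by the argument for (\ref{inj})
applied to $\rho_{M'+1}\cdots\rho_M$. We therefore fix
\be\label{numbers}
M=3g-5+n,\qquad r=n+M,\qquad E=2g-2+r=5g-7+2n .
\ee
The space $\cY_M$ is a finite cover of $\cM_{g,r}$. We write $\psi_i$ and
$\kappa_m$ for the usual tautological classes on $\cM_{g,r}$, with
$\kappa_m$ the pushforward of $\psi_{r+1}^{m+1}$ from
$\overline\cM_{g,r+1}$.

\subsection{Classes that vanish on $\cU_M$}

Let $\cW=\bigoplus_j\cL_{z_j}$. On $\cU_M$ evaluation embeds $\cF$ in $\cW$,
with a quotient of rank $M-N=g-3$. The total Chern class $c=c(\cW-\cF)$ thus
satisfies
\be\label{vanish}
c_{g-2}=c_{g-1}=0\quad\hbox{on }\cU_M .
\ee

The virtual bundle $\cF-\cW$ is the index bundle of $\cL(-\sum_jz_j)$. Assign
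the label $k_i=1$ to each puncture and $k_i=5$ to each $z_j$. This line bundle
is then $K^{3/2}$ twisted by $(3-k_i)/2$ times the $i$-th point. The
Grothendieck-Riemann-Roch theorem gives \cite{Chiodo}
\be
{\rm ch}_m(\cF-\cW)=\frac1{(m+1)!}\Big[B_{m+1}(\tfrac32)\,\kappa_m
-\sum_{i=1}^rB_{m+1}(\tfrac{k_i}2)\,\psi_i^m\Big],
\ee
where $B_m$ are the Bernoulli polynomials. Define
\be\label{fk}
f_k(t)=\exp\sum_{m\geq1}\frac{(-1)^{m+1}B_{m+1}(k/2)}{m(m+1)}\,t^m .
\ee
The identity $B_{m+1}(b+1)-B_{m+1}(b)=(m+1)b^m$ implies
\be\label{raise}
f_{k+2}(t)=(1+\tfrac k2t)f_k(t).
\ee
Converting Chern characters to Chern classes, we have
\be\label{chern}
c=\exp\Big(\sum_{m\geq1}U_m\kappa_m\Big)\prod_{i=1}^rf_{k_i}(\psi_i),\qquad
\exp\Big(-\sum_{m\geq1}U_mt^m\Big)=f_3(t).
\ee
We regard (\ref{chern}) as a class on $\cM_{g,r}$.

Choose one of the punctures and call it $p$. The four classes
\begin{align}
\alpha_0&=c_{g-1},&
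\alpha_\kappa&=c_{g-1}+\tfrac3{2E}\kappa_1c_{g-2},\nonumber\\
\alpha_p&=c_{g-1}+\tfrac12\psi_pc_{g-2},&
\alpha_z&=\sum_{j=1}^M\big(c_{g-1}+\tfrac52\psi_{z_j}c_{g-2}\big)\label{four}
\end{align}
vanish on $\cU_M$ by (\ref{vanish}). They are invariant under permutations of
the $z_j$.

The theorem of \cite{BSZ} states that, for $g\geq2$ and $r\geq1$, the group
$R^{g-1}(\cM_{g,r})\subset H^{2g-2}(\cM_{g,r};{\mathbb Q})$ of polynomials in
$\psi$ and $\kappa$ classes has the basis
$\psi_1^{g-1},\ldots,\psi_r^{g-1}$. The part invariant under permutations of
the $z_j$ therefore has dimension $n+1$. The classes pulled back from
$R^{g-1}(\cM_{g,n})$ form a hyperplane in it. Any two-dimensional subspace
meets this hyperplane nontrivially. So (\ref{claim}) follows once we show that
{\it two of the classes (\ref{four}) are linearly independent}.

\subsection{A residue formula}

Integration against $\lambda_g\lambda_{g-1}\prod_{l\neq i}\psi_l$ over
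$\overline\cM_{g,r}$ defines a linear form $\ell_i$ on $R^{g-1}(\cM_{g,r})$.
By Corollary~2.4 of \cite{BSZ}, which follows from Faber's intersection number
formula, we can normalize these forms by a common nonzero constant so that
\be\label{faber}
\ell_i\Big(\kappa_{m_1,\ldots,m_q}\prod_l\psi_l^{d_l}\Big)
=\frac{(E-1+q)!}{(E-1)!}\,
\frac{2d_i+1}{\prod_l(2d_l+1)!!\prod_a(2m_a+1)!!}.
\ee
Here $\kappa_{m_1,\ldots,m_q}$ is the pushforward of
$\prod_a\psi_{r+a}^{m_a+1}$, and the total degree is $g-1$.

For a power series $f=\sum f^{(m)}t^m$, define
\be
\hat f(t)=\sum_{m\geq0}\frac{f^{(m)}\,t^{2m+1}}{(2m+1)!!}.
\ee
We use the standard conversion to multi-index $\kappa$ classes \cite{KMZ}. If
$h=\exp(-\sum U_mt^m)$, then
\be
\exp\Big(\sum U_m\kappa_m\Big)=\sum_{q\geq0}\frac{(-1)^q}{q!}
\sum_{m_1,\ldots,m_q\geq1}h^{(m_1)}\cdots h^{(m_q)}\kappa_{m_1,\ldots,m_q}.
\ee
When this is inserted in (\ref{faber}), the sum over $q$ is the binomial series
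for $(\hat h/t)^{-E}$. Each point $l\neq i$ contributes $\hat f_{k_l}/t$, and
the point $i$ contributes $d\hat f_{k_i}/dt$. We need the coefficient of
$t^{2g-2}$ in the product. Since $E-r=2g-2$, the explicit powers of $t$ cancel
in the residue, leaving
\be\label{residue}
\ell_i={\rm Res}_{t=0}\;\Lambda\,d\log\hat f_{k_i},\qquad
\Lambda=\frac{\prod_k\hat f_k^{\,n_k}}{\hat f_3^{\,E'}} .
\ee
For $\alpha_0$, $E'=E$ and $n_k$ is the number of points with label $k$.

The other classes are covered by the same formula. By (\ref{raise}),
$\alpha_p$ is obtained by raising the label of $p$ to 3, and the $j$-th term of
$\alpha_z$ by raising the label of $z_j$ to 7. Multiplication by $\kappa_1$ is
differentiation with respect to $U_1$, which multiplies $\Lambda$ by
$E\,\widehat{tf_3}/\hat f_3$. As $f_3+\frac32tf_3=f_5$, passing from
$\alpha_0$ to $\alpha_\kappa$ multiplies $\Lambda$ by $\hat f_5/\hat f_3$.
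Define $e$ and $T$ by
\be
2e=3E'-\sum_kk\,n_k,\qquad T=n_1+5n_5 .
\ee
Using $n+5M=3E-4$, the data are
\be\label{table}
\begin{array}{l|cccc|ccc}
&n_1&n_3&n_5&n_7&E'&e&T\\ \hline
\alpha_0&n&0&M&0&E&2&3E-4\\
\alpha_\kappa&n&0&M+1&0&E+1&1&3E+1\\
\alpha_p&n-1&1&M&0&E&1&3E-5\\
\hbox{each term of }\alpha_z&n&0&M-1&1&E&1&3E-9
\end{array}
\ee

We now compute $\hat f_k$. The series (\ref{fk}) is Stirling's series: with
$b=k/2$,
\be
\Gamma(X+b)\sim\sqrt{2\pi}\,X^{X+b-1/2}e^{-X}f_k(1/X),\qquad X\to\infty .
\ee
Define $v(t)=t+O(t^2)$ by $e^v-1-v=t^2/2$. Euler's integral becomes
\be
\Gamma(X+b)=X^{X+b}e^{-X}\int_{-\infty}^\infty e^{-Xt^2/2}\,d\big(e^{bv(t)}/b\big).
\ee
Expanding in Gaussian moments and comparing, we find that $\hat f_k$ is the odd
part of $e^{bv(t)}/b$. Put $v(t)-v(-t)=4x$, so that $t=2x+O(x^3)$. The defining
equation gives $e^{v(t)}-e^{v(-t)}=4x$, and hence
$e^{v(\pm t)}=e^{\pm2x}/\cS$ with $\cS=\sinh(2x)/2x$. Therefore
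\be\label{fhat}
\hat f_k=2\sinh x\;P_k\;\cS^{-k/2},\qquad P_k=\frac{\sinh kx}{k\sinh x}.
\ee
(Similar hyperbolic generating functions occur in integrals over double
ramification cycles \cite{CSS}.)

Change variable to $y=2\sinh^2x$, and let $\cD=y\,d/dy$. Then
\be
\Lambda=(2y)^{1-g}Z,\qquad Z=\cS^{e}\,P_3^{-E'}\prod_kP_k^{n_k},
\ee
\be
d\log\hat f_k=\frac{dy}{2y}\;k\big(\tanh x\coth kx-\cD\log\cS\big).
\ee
Dropping the common factor $2^{1-g}$, (\ref{residue}) becomes
\be\label{ak}
\ell_i=k_i\,a_{k_i},\qquad
a_k=[y^{g-1}]\;Z\,\big(\tanh x\coth kx-\cD\log\cS\big),
\ee
where $[y^m]$ extracts a Taylor coefficient. The subtraction formula for
$\coth$, together with $\cosh2x=1+y$, gives
\begin{align}
a_k-a_{k+2}&=\frac2{k(k+2)}\,[y^{g-1}]\,\frac{Z}{P_kP_{k+2}},\label{diff2}\\
a_k-a_{k+4}&=\frac4{k(k+4)}\,[y^{g-1}]\,\frac{(1+y)Z}{P_kP_{k+4}}.\label{diff4}
\end{align}
Finally, ${\rm Res}\,d\Lambda=0$ says that $\sum_kk\,n_ka_k=3E'a_3$, or
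\be\label{total}
2e\,a_3=\sum_kk\,n_k\,(a_k-a_3).
\ee

\subsection{Two independent classes}

We work in the ring $\Zt$ of rational numbers with odd denominator. The
polynomials we need are
\be
P_1=1,\quad P_3=1+\tfrac23y,\quad P_5=1+2y+\tfrac45y^2,\quad
P_7=1+4y+4y^2+\tfrac87y^3 .
\ee
Modulo 4 we have $P_3\equiv P_5\equiv1+2y$ and $P_7\equiv1$. Any product of
integer powers of the $P_k$ is thus congruent to $1$ or $1+2y$. The Taylor
series of ${\rm arcsinh}(\sigma)/\sqrt{1+\sigma^2}$ gives
\be
\cS^{-1}=\sum_{m\geq0}\frac{(-1)^m\,m!}{(2m+1)!!}\,y^m
\equiv1+y+2y^2+2y^3\pmod4 .
\ee
It follows that
\be\label{Smod}
\cS\equiv\frac{1+2y^2}{1+y},\qquad \cD\log\cS\equiv-\frac y{1+y}\pmod4 .
\ee
Since $k\tanh x\coth kx=1+2\cD\log P_k$, all the $a_k$ lie in $\Zt$.

Consider first the three rows of (\ref{table}) with $e=1$. Write
\be
a_3-a_5=2\Delta,\qquad a_1-a_5=4\varepsilon,\qquad a_3-a_7=4\varepsilon' .
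\ee
By (\ref{diff2}) and (\ref{Smod}), $\Delta\equiv[y^{g-1}](1+y)^{-1}\equiv1$
modulo 2. By (\ref{diff4}), $\varepsilon$ and $\varepsilon'$ are congruent
modulo 4 to a unit times the coefficient of $y^{g-1}$ in $1+2y^2$ or in
$1+2y+2y^2$. They are therefore even for $g\geq3$ and divisible by 4 for
$g\geq4$. Equation (\ref{total}) reads
$a_3=-T\Delta+2n_1\varepsilon-14n_7\varepsilon'$, so
\be\label{cong}
a_3\equiv a_7\equiv-T\Delta,\qquad a_1\equiv a_5\equiv-(T+2)\Delta .
\ee
This holds modulo 4 for $g\geq3$ and modulo 8 for $g\geq4$.

Associate to each class the vector $(\ell_p,\ell_{z_1})$. For $\alpha_0$ and
$\alpha_\kappa$ this is $(a_1,5a_5)$. For $\alpha_p$ it is $(3a_3,5a_5)$, and
for $\alpha_z$ it is $(Ma_1,\,5(M-1)a_5+7a_7)$. It is enough to show that these
four vectors are not all proportional.

\medskip\noindent{\it Odd genus.} Here $E$ is even. Use the coordinates
$\ell_p$ and $\ell'=(5\ell_p-\ell_{z_1})/4$. For $\alpha_\kappa$, $T$ is odd, so
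$\ell_p$ is odd by (\ref{cong}), while $\ell'=5\varepsilon$ is even. For
$\alpha_0$, $\ell_p\in\Zt$, and (\ref{diff4}) with $e=2$ gives
\be
\ell'=[y^{g-1}]\frac{(1+y)Z}{P_5}\equiv[y^{g-1}]\frac1{1+y}\equiv1\pmod2 .
\ee
The determinant of these two vectors is odd, and hence nonzero.

\medskip\noindent{\it Even genus.} Here $g\geq4$ and $E$ is odd. Divide each
vector with $e=1$ by the corresponding unit $-\Delta$. By (\ref{table}) and
(\ref{cong}), the results modulo 8 are
\begin{align}
V_\kappa&\equiv(3E+3)\,(1,\,5),\nonumber\\
V_p&\equiv(9E-15,\;15E-15),\label{vectors}\\
V_z&\equiv\big(M(3E-7),\;5M(3E-7)+6E-28\big).\nonumber
\end{align}
Both $V_p/2$ and $V_z/2$ have entries in $\Zt$. Suppose that all four vectors
are proportional.

The determinant of $(1,5)$ and $V_p/2$ is congruent to $30-15E$ modulo 4, so it
is odd. The vanishing of $\det(V_\kappa,V_p/2)$ then forces $E\equiv-1$ modulo
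8, and consequently
\be
V_p/2\equiv(0,1)\pmod4 .
\ee
Every vector in $\Zt^2$ proportional to $V_p$ must therefore have first entry
divisible by 4. The first entry of $V_z/2$ is congruent to $-M$, so $4$ divides
$M$. By (\ref{numbers}), $2M=E+g-3$, which now gives $g\equiv4$ modulo 8.

It remains to look at $\alpha_0$. Since $M-E$ is odd, (\ref{ak}) and
(\ref{Smod}) give, modulo 4,
\be
\ell_p(\alpha_0)\equiv[y^{g-1}]\,\frac{(1+2y)^{M-E}}{(1+y)^2}\,\frac{1+2y}{1+y}
\equiv[y^{g-1}]\frac1{(1+y)^3}=-\frac{g(g+1)}2 .
\ee
For $g\equiv4$ modulo 8 this is not divisible by 4, a contradiction.

\subsection{Summary}

For every $g\geq3$ and $n\geq1$, two of the classes (\ref{four}) are linearly
independent. Some combination of them is a nonzero class pulled back from
$\cM_{g,n}$, which proves (\ref{claim}) and hence (B). For $g=2$ the lower bound
in (\ref{main}) is just $M\geq N$.

Nothing was assumed about the behaviour of the points when the surface
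degenerates. The class $\alpha$ remains nonzero if a small neighbourhood of the
boundary of moduli space is removed, since this does not change the homotopy
type. The obstruction is thus present in the interior.

\section{Conclusions}

We have given a BRST invariant action for the RNS string that applies on all of
moduli space and involves only pointlike gravitini. It contains $g$ more points
than the PCO gauge, and treats their positions as constant fields. Spurious
poles and vertical integration are then absent. For NS amplitudes, at least
$g-2$ of these extra points are necessary in any global gauge with a fixed
number of distinct support points.

Some questions remain open. We have not decided which of $N+g-2$, $N+g-1$ and
$N+g$ is the exact minimum. The lower bound has not been proved for vacuum
amplitudes or in the presence of Ramond punctures, although the construction of
section~3 covers both. The measure (\ref{measure}) is not holomorphically
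factorized, in keeping with \cite{DW,CDN}. Finally, as in \cite{SW}, we have not
analyzed degenerations. The boundary terms in (\ref{compare}) and (\ref{ward})
must be treated with the usual infrared prescription \cite{Witten}. It would be
useful to have a version of (\ref{slice}) and (\ref{uj}) compatible with sewing,
as string field theory requires.

\end{document}
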